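\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lie}{\mathop{\rm Lie}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}

\begin{document}

\noindent{\LARGE\bf Closed-Form Solutions\\ of Linear Evolution Equations\par}

\vspace{5mm}\noindent\hspace*{5mm}\parbox{150mm}{\small
The closed-form solutions of $(1+1)$-dimensional linear evolution equations of any order $r\geqslant2$ with analytic coefficients are described.
Such solutions are built from solutions of linear ordinary differential equations by quadratures and substitutions into Riemann theta functions, with arbitrary dependence on time.
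Each of them is annihilated by a Darboux operator with coefficients in a fixed field determined by the equation, unless the equation is connected with the heat equation by point and Darboux transformations.
For every equation of the latter kind the statement fails.
All closed-form solutions of the heat equation are found as well.
They are the solutions that a nonzero recursion operator maps to a finite combination of Riemann theta series whose period matrices move in directions of rank one.
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Bluman and Cole~\cite{BC} devised the nonclassical method in order to find explicit solutions of the heat equation that Lie reductions do not give.
For linear equations, the later history of the method consists largely of ``no-go'' theorems.
The determining equations for the reduction operators of the heat equation are equivalent to the heat equation itself~\cite{FSSP}.
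Popovych~\cite{P} proved this for all linear second-order parabolic equations in two variables and observed that their linear reduction operators are Darboux operators.
Similar theorems hold for singular reduction operators~\cite{ZL} and generalized conditional symmetries~\cite{KP} of arbitrary evolution equations.
Thus every solution comes from a reduction operator, but this operator is in general as hard to write down as the solution.
The question behind the method remains. Which solutions \emph{can} be written down, and do they all come from reduction operators with simple coefficients?

We study this question for the class
\begin{equation}\label{L}
Lu=u_t-Hu=0,\qquad H=\p_x^r+V^{r-2}(t,x)\p_x^{r-2}+\dots+V^0(t,x),\qquad r\geqslant2,
\end{equation}
with analytic coefficients.
Any linear evolution equation of order~$r$ is locally brought to this form by a transformation $\tilde x=X(t,x)$, $\tilde u=U(t,x)u$ found by quadratures.
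Our notion of closed form (Definition~\ref{DefCF}) admits arbitrary functions of~$t$, all classical functions in the sense of Painlev\'e and Umemura~\cite{U}, and everything obtained from them by algebraic operations, quadratures, exponentiation and theta functions with time-dependent periods.
No ansatz is imposed, and the depth of nesting is not bounded.

There are two main results.
The first (Theorem~\ref{ThMain}) is that linear reductions are complete.
Every closed-form solution of~\eqref{L} satisfies one linear ordinary differential equation in~$x$ that is compatible with~\eqref{L} and has coefficients in a field $k_L$ computed from~$L$.
If the $V^j$ are polynomial in~$x$, these coefficients are rational in~$x$.
The exceptions are exactly the second-order equations connected with the heat equation by point and Darboux transformations.
The second result (Theorem~\ref{ThHeat}) treats the heat equation $u_t=u_{xx}$. A solution~$u$ is of closed form if and only if
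\[
Pu=Q_1\vartheta_1+\dots+Q_n\vartheta_n,\qquad P\ne0,
\]
where $P$ and the $Q_j$ are polynomials in $\p_x$ and $2t\p_x+x$ with constant coefficients and each $\vartheta_j$ is, up to a point symmetry, a series
\begin{equation}\label{series}
\sum_{m\in\mathbb Z^g}c(m)\exp\bigl(q(m)+\lambda(m)x+\lambda(m)^2t\bigr).
\end{equation}
Here $c$, $q$ and $\lambda$ are polynomials, $\deg q\leqslant2$, $\deg\lambda\leqslant1$, and the quadratic part of $q+t\lambda^2$ has negative definite real part.
That these series solve the heat equation is classical. The assertion is that nothing else occurs.

For linear ordinary differential equations such questions are answered by Picard--Vessiot theory~\cite{Ko,Kov,PS}.
This theory has been applied to Schr\"odinger equations through the stationary equation~\cite{AMW,Co} and, for quadratic Hamiltonians, through the Riccati equation that determines the propagator~\cite{AS}.
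Buchstaber and Bunkova (Netay)~\cite{BB,BN} described solutions of the heat equation within an ansatz modelled on the sigma function.
In these works the passage to ordinary differential equations is prescribed in advance, whereas for us it is the statement to be proved.
We treat functions of~$t$ as constants, as in parameterized Galois theory~\cite{CS}, and use universal vector extensions of abelian varieties, as in Buium's theory~\cite{Bu}.

Section~\ref{SecCF} fixes the notion of closed form, and Section~\ref{SecDO} collects properties of Darboux operators.
Classical solutions are studied in Section~\ref{SecLin} and theta functions in Section~\ref{SecTheta}.
Section~\ref{SecHeat} deals with the heat equation.
Applications and the remaining questions occupy the last two sections.

\section{Functions of closed form}\label{SecCF}

We write $\p=\p_x$ and $\delta=\p_t$.
The consideration is local and complex, and domains may be shrunk.
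To make this precise, take a bidisc on which the given functions are holomorphic and a maximal family $\mathcal F$ of its nonempty open subsets closed under finite intersections.
A dense open subset of a member of~$\mathcal F$ is a member, and if a member is a finite union of open sets, then one of them is a member.
Hence the holomorphic functions on members of~$\mathcal F$, identified under restriction, form a field~$\cU$.
Put $C=\ker\p$ (the functions of~$t$) and $C_0=C\cap\ker\delta$ (the locally constant functions).
A problem that is solvable near a generic point is solvable in~$\cU$, since it can be solved on a maximal family of disjoint small bidiscs.
In particular, $\cU$, $C$ and~$C_0$ are algebraically closed, compatible linear differential systems over~$\cU$ have fundamental matrices in~$\cU$, and the same holds for linear systems in~$t$ over~$C$.
Finitely many identities in~$\cU$ hold on some bidisc, where the elements of~$C_0$ are complex numbers.

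Below, $k$ and $K$ denote $\p$-stable subfields of~$\cU$ containing~$C$.
A function $f$ is \emph{holonomic over}~$k$ if $Pf=0$ for a nonzero $P\in k[\p]$.
For a symmetric $g\times g$ matrix $\tau$ over~$C$ with $\mathop{\rm Im}\tau>0$ and for $\alpha\in\mathbb Q^g$, put
\begin{equation}\label{theta}
\theta_\alpha(z;\tau)=\sum_{m\in\mathbb Z^g+\alpha}e^{\pi\ii\,m\cdot\tau m+2\pi\ii\,m\cdot z},\qquad\theta=\theta_0.
\end{equation}
For fixed $z$ we have $4\pi\ii\,\delta\theta_\alpha=(\p_z\cdot\tau_t\p_z)\theta_\alpha$.

\begin{definition}\label{DefCF}
Let $k$ be $\delta$-stable.
A function is \emph{of closed form over}~$k$ if it lies in a field obtained from~$k$ in finitely many steps.
Each step adjoins to the current field~$k'$ a function~$f$ of one of the following kinds, together with its derivatives.
\begin{itemize}\itemsep=0ex
\item[(O1)] $f$ is algebraic over $k'$, or $\p f\in k'$, or $\p f\in k'f$.
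\item[(O2)] $f=(\p_z^\beta\theta)(z;\tau)$, where $z\in k'^g$, and $g$, $\beta$ and $\tau=\tau(t)$ are arbitrary.
\item[(O3)] $f$ is holonomic over $k'$.
\end{itemize}
We require that (O3) is not used after (O2) has been used with a nonconstant~$\tau$.
\end{definition}

We use Picard--Vessiot theory for the derivation~$\p$ with the constants~$C$~\cite{PS}, and the following part of Kolchin's theory~\cite[Chapter~VI]{Ko}.

\smallskip\noindent
(K) \emph{Let $k$ be algebraically closed, let $G$ be a connected commutative algebraic group over~$C$, and let $\gamma\in G(\cU)$ have its logarithmic derivative in $k\otimes\Lie G$.
Then $k(\gamma)/k$ is strongly normal, and the locus of~$\gamma$ over~$k$ is a coset of its Galois group, which is a connected subgroup of~$G$ defined over~$C$.
If this subgroup is~$G$, then $\p$ preserves the structure sheaf of~$G_k$ and no proper nonzero sheaf of ideals.}
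\smallskip

An abelian variety $A$ over~$C$ is a family of complex tori depending on~$t$.
For $z\in k\otimes\Lie A$, its image $[z]\in A(\cU)$ under the exponential map has the logarithmic derivative~$\p z$.
If $A$ is simple and $k$ is algebraically closed, then by~(K) either $[z]\in A(k)$ or $[z]$ is generic over~$k$.

Let $k^{\rm L}$ be the closure of~$k$ under (O1), and let $k^{\rm h}$ be the field generated by all functions holonomic over~$k$.
Let $k^{\rm cl}$ be the smallest field that contains~$k$ and is closed both under $k\mapsto k^{\rm h}$ and under adjoining the points~$[z]$ of simple abelian varieties defined over~$C_0$.
It is the field of \emph{classical} functions over~$k$.
These three fields are $\delta$-stable if $k$ is.

\begin{lemma}\label{LemTower}
Each function of closed form over~$k$ lies in the top of a tower of $\delta$-stable fields
\begin{equation}\label{tower}
k^{\rm cl}=k_1\subset\dots\subset k_n,\qquad k_{l+1}=k_l([z_l])^{\rm L},\qquad z_l\in k_l\otimes\Lie A_l,
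\end{equation}
where the $A_l$ are simple abelian varieties over~$C$.
If {\rm(O3)} is not used, one can start with $k_1=k^{\rm L}$.
\end{lemma}

\begin{proof}
Write a theta function as $\varphi\tilde\theta$, where the abelian function $\varphi$ is a local equation of its divisor at~$[z]$.
The second logarithmic derivatives of~$\tilde\theta$ are abelian functions regular at~$[z]$.
Two quadratures and an exponentiation therefore show that the theta function and its $z$-derivatives, evaluated at~$z$, lie in $k([z])^{\rm L}$.
This field is $\delta$-stable by the heat equation for~$\theta_\alpha$.
It remains to decompose the abelian variety into simple ones up to isogeny.
\end{proof}

\section{Darboux operators}\label{SecDO}

A monic $P\in\cU[\p]$ is a \emph{Darboux operator} of~$L$ if $P_t+PH=\tilde HP$ for a differential operator~$\tilde H$.
Then $\tilde LP=PL$, where the \emph{Darboux transform} $\tilde L=\delta-\tilde H$ again belongs to class~\eqref{L}~\cite{MS}.
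The operator $L$ acts on the finite-dimensional $C$-space $\ker P$ as a connection.
Hence $L$ is surjective on $\ker P$, and $\ker P$ is spanned by solutions of~\eqref{L}.
In other words, $Pu=0$ is a linear generalized conditional symmetry. For $r=2$, the Darboux operators of orders one and two are the linear reduction operators of~\cite{P}.

If $k$ is $\delta$-stable and contains the $V^j$, then the annihilator in $k[\p]$ of a set of solutions is stable under $P\mapsto P_t+PH$.
The monic generator of any nonzero left ideal with this property is a Darboux operator.
So \emph{a solution is holonomic over~$k$ if and only if it is annihilated by a Darboux operator over~$k$.}

Choose a dressing operator $S=1+s_1\p^{-1}+s_2\p^{-2}+\cdots$ with $LS=S(\delta-\p^r)$, as in the theory of the KP hierarchy~\cite{D}.
This equation expresses $r\p s_j$ in terms of the $V^i$ and $s_1,\dots,s_{j-1}$, so the $s_j$ are found by quadratures.
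Let $k_L$ be the field generated over $C(x)$ by the $s_j$ and their derivatives.
It contains the~$V^j$, and $k_L=C(x)$ if the $V^j$ are polynomial in~$x$.
A $\delta$-stable field $k\supset k_L$ is called \emph{admissible}.
It remains admissible for the Darboux transform by $P\in k[\p]$, for which we take the dressing operator $PS\p^{-\mathop{\rm ord}P}$.

For $r=2$ we write $H=\p^2+V$.
The equations with $V_{xxx}=0$ are the images of the heat equation under the point transformations
\begin{equation}\label{point}
h\mapsto E\,h(T,X),\quad T_t=\sigma^2,\quad X=\sigma x+\chi,\quad E=\psi\exp\Bigl(\frac{\sigma_t}{4\sigma}x^2+\frac{\chi_t}{2\sigma}x\Bigr),
\end{equation}
where $T,\sigma,\chi,\psi\in C$ and $\sigma\psi\ne0$; see~\cite[Corollary~2]{P}.

\begin{definition}
Equation~\eqref{L} is \emph{exceptional} if $r=2$ and $L$ has a common Darboux transform with an operator $L_0=\delta-\p^2-V_0$, where $\p^3V_0=0$.
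\end{definition}

Let $\cW$ be the $C_0$-algebra generated by $\p$ and $2t\p+x$, the algebra of recursion operators of the heat equation~\cite{KoP}.

\begin{lemma}\label{LemInt}
Let $r=2$, $\p^3V_0=0$ and $LR=RL_0$, where $R\ne0$ is a fraction of operators from~$\cU[\p]$.
\begin{itemize}\itemsep=0ex
\item[\rm(i)] $R=P^{-1}Q$, where $P,Q\in k_L[\p]$ and $P$ is a Darboux operator of~$L$.
\item[\rm(ii)] If $V\in C[x]$, then $V-V_0\in C$.
\item[\rm(iii)] If $V=V_0=0$, then $R=P^{-1}Q$ with $P,Q\in\cW$, and one $P$ serves for finitely many such~$R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $S^{-1}RS_0=\sum_jr_j\p^{n-j}$, where $S_0$ dresses~$L_0$, commutes with $\delta-\p^2$.
Thus $\p r_0=0$ and $2\p r_{j+1}=\delta r_j-\p^2r_j$, so $r_j\in C[x]$ and $R$ has coefficients in~$k_L$.
For $P$ of bounded order, the condition that $PR$ be differential is a homogeneous linear system over~$k_L$ for the coefficients of~$P$.
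For some order it has a nonzero solution over~$\cU$, hence over~$k_L$.
The left ideal of all such~$P$ is stable under $P\mapsto P_t+PH$, because $(P_t+PH)R=(PR)_t+PR(\p^2+V_0)$.

(ii) Suppose that $V-V_0=cx^d+\cdots$ with $c\neq0$ and $d\geqslant1$.
By~(i), $R$ is a fraction of elements of $C[x][\p]$.
Give $x$ and $\p$ the weights $1$ and $d+1$, and let $R^\circ(x,\xi)$ be the leading symbol of~$R$, a nonzero rational function.
The terms of highest weight in
$R_t=R_{xx}+2R_x\p+(V-V_0)R+[V_0,R]$
give $2\xi R^\circ_x+cx^dR^\circ=0$. This equation has no nonzero rational solutions.

(iii) We have $C[x][\p]=C\otimes_{C_0}\cW$, and $[L,\cdot\,]$ acts on this ring as $\delta\otimes1$.
The elements $P$ for which the given products $PR$ are differential form a nonzero $C$-subspace stable under $\delta\otimes1$.
Such a subspace contains a nonzero $P\in\cW$.
Then $PR\in C[x][\p]$ commutes with~$L$ and so lies in~$\cW$.
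\end{proof}

A \emph{module} over~$K$ will mean a finite-dimensional $K$-space with an action of~$\p$, and a \emph{$\delta$-module} has in addition a commuting action of~$\delta$.
For a submodule $N'$ of a $\delta$-module~$N$, the operator $\delta$ induces a morphism of modules $N'\to N/N'$. Therefore,
\begin{equation}\label{stable}
\mathop{\rm Hom}(N',N/N')=0\quad\text{implies}\quad\delta N'\subset N'.
\end{equation}

Let $K=k(Z)$ for a smooth variety~$Z$ such that $\p$ preserves $\cO_Z$ and no proper nonzero sheaf of ideals, as in~(K).
We call a module $N$ \emph{nonsingular} if it is spanned by a $\p$-stable coherent $\cO_Z$-submodule $\cE(N)$.
Any coherent sheaf with an action of~$\p$ is locally free, since its Fitting ideals are $\p$-stable.
Consequently, $\cE(N)$ is a uniquely determined vector bundle, subquotients of nonsingular modules are nonsingular, and $N\mapsto\cE(N)$ is exact.
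The first part of the next lemma is an algebraic form of the fact that singularities of solutions lie on characteristics.

\begin{lemma}\label{LemNonsing}
{\rm(i)} Let $k$ and $K$ be $\delta$-stable and let the $V^j$ be regular on~$Z$.
If a solution $u$ of~\eqref{L} is holonomic over~$K$, then $N=K[\p]u$ is nonsingular and $\cE(N)=\cO_Z[\p]u$.

{\rm(ii)} If $N$ is nonsingular, then every submodule of $\bar K\otimes N$ is defined over the function field of a finite \'etale cover of~$Z$.
\end{lemma}

\begin{proof}
(i) The functions $f$ with $f\delta\cO_Z\subset\cO_Z$ form a nonzero $\p$-stable sheaf of ideals. Hence $\delta$ preserves~$\cO_Z$.
The leading coefficients of the operators from $\cO_Z[\p]$ that annihilate~$u$ also form a nonzero sheaf of ideals.
If $P=f\p^n+\cdots$ annihilates~$u$, then so does
\[
P_t+[P,H]=-r(\p f)\p^{n+r-1}+\cdots.
\]
So this sheaf is $\p$-stable as well, and locally on~$Z$ the function $u$ is annihilated by a monic operator.

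(ii) Let $K_1$ be the field of definition of the submodule.
The derivation $\p$ is transversal to each prime divisor of~$Z$.
The completed local ring of the divisor can thus be written as $\kappa[[y]]$ with $\p=d/dy$, and over it $\cE(N)$ has a horizontal basis.
Every submodule over $\bar\kappa((y^{1/e}))$ is spanned by $\bar\kappa$-linear combinations of this basis.
Hence $K_1/K$ is unramified at the divisor, and we apply purity of the branch locus.
\end{proof}

\section{Classical solutions}\label{SecLin}

\begin{theorem}\label{ThCl}
Let $k$ be admissible. Every solution of~\eqref{L} that lies in $k^{\rm cl}$ is annihilated by a Darboux operator with coefficients in~$k$.
\end{theorem}

We say that an extension $K/k$ of admissible fields has the \emph{descent property} if every solution of~\eqref{L} holonomic over~$K$ is holonomic over~$k$.
Algebraic extensions have it, and it is transitive in towers.
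The main step of the proof is the following case.

\begin{lemma}\label{LemOne}
Let $k$ be admissible and let $\omega$ be transcendental over~$k$, with either $\p\omega,\delta\omega\in k$ or $\p\omega,\delta\omega\in k\omega$.
Then $k(\omega)/k$ has the descent property.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed.
Let $Z$ be the affine line in the first case and the punctured line in the second.
Let $u$ be a solution holonomic over $K=k(Z)$, and put $N=K[\p]u$.
By Lemma~\ref{LemNonsing}, the functions $\p^ju$ lie in a free $k[Z]$-module of finite rank.
It suffices to show that their coordinates have poles of bounded order at each point of $\mathbb P^1\setminus Z$.
Fix such a point and pass to the complete field $\hat K=k((\omega^{\pm1/e}))$, enlarging $e$ when needed.
Its absolute value is trivial on~$k$, and $|\p f|,|\delta f|\leqslant|f|$.

\emph{Step 1.}
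There is a decomposition $\hat K\otimes N=\bigoplus N_\eta$, where $\eta\in\hat K$, $|\eta-\eta'|>1$ for different summands, and $N_\eta$ has a lattice stable under $\p-\eta$.
This is the standard formal reduction of a singularly perturbed system~\cite[Chapter~VII]{W}, and we recall the argument.
Write the minimal operator of a cyclic vector as $\sum_ja_j(\p-\eta)^{m-j}$ with $a_0=1$ and $a_1=0$.
If all $|a_j|\leqslant1$, we are done.
Otherwise take $|\lambda|=\max|a_j|^{1/j}$.
Then $\lambda^{-1}(\p-\eta)$ preserves a lattice, and its reduction is linear, traceless and not nilpotent.
So it has at least two eigenvalues, the corresponding splitting lifts, and we use induction on the dimension.

By~\eqref{stable}, each $N_\eta$ is $\delta$-stable.
If $|\eta|\leqslant1$ for every summand, then the sequence $\p^ju$ is bounded, as required.
Suppose that $|\eta|>1$ for some summand.

\emph{Step 2.}
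On $N_\eta$ the operator $\p$ is invertible and $\p^{-1}$ is a contraction, so $k((\p^{-1}))$ acts on~$N_\eta$.
Applying $S^{-1}$ to the component of~$u$, we get $v\ne0$ in $N_\eta$ with $\delta v=\p^rv$.
Let $\ell=\sum_ja_j(\p-\eta)^{m-j}$ be the minimal monic operator of~$v$.
By Nakayama's lemma, $|a_j|\leqslant1$. Changing $\eta$ by a bounded element, we make $a_1=0$.

Put $\mu=\p\eta$. To an operator $\sum f_j\p^j$ we assign the symbol $\sum f_j(s+\eta)^j\in\hat K[s]$.
Differentiation of the coefficients of an operator acts on symbols as $D=\p-\mu\p_s$, and left multiplication by $\p-\eta$ acts as $s+D$.
The symbol of~$\ell$ is
\[
B=\sum_ja_j(s+D)^{m-j}1=s^m+b_2s^{m-2}+\dots+b_m .
\]
Give $s$, $\p$, $\mu$ and $b_j$ the weights $1$, $1$, $2$ and~$j$, and put $\varrho=\max(1,|\mu|^{1/2})\leqslant|\eta|^{1/2}$.
Then $|b_j|\leqslant\varrho^j$, so a $\p$-differential polynomial over $\mathbb Q$ in $\mu,b_2,\dots,b_m$ of weight~$w$ has absolute value at most~$\varrho^w$.

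The equalities $\delta(\ell v)=\p^r(\ell v)=0$ show that the operator $\ell_t-\sum_{j\geqslant1}\binom rj\ell^{(j)}\p^{r-j}$ annihilates~$v$, where $\ell^{(j)}$ has the symbol $D^jB$.
Reducing its symbol by the monic polynomials $(s+D)^iB$, we obtain
\begin{equation}\label{B}
\delta B-(\delta\eta)B_s=r\eta^{r-1}(\p B-\mu B_s)+\sum_{i=0}^{r-2}\eta^iR_i .
\end{equation}
Here $R_i$ is a polynomial in~$s$ of total weight $m+r-i$ whose coefficients are differential polynomials of the above kind.
The coefficient of $s^{m-1}$ gives
\begin{equation}\label{eta}
\delta\eta=r\eta^{r-1}\mu+\sum_{i=0}^{r-2}\eta^ic_i,\qquad c_i\text{ of weight }r+1-i .
\end{equation}
If $|\mu|>1$, then $|\eta^ic_i|\leqslant|\eta^i\mu|\varrho^{r-1-i}<|\eta^{r-1}\mu|$, and hence $|\delta\eta|=|\eta^{r-1}\mu|>|\eta|$, which is impossible.
Therefore $|\mu|\leqslant1$ and $|b_j|\leqslant1$.

\emph{Step 3.}
Put $\varepsilon=1/\eta$ and $\nu=\varepsilon\delta\eta$.
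Let $\mathcal A$ be the $\mathbb Q$-algebra generated by $\varepsilon$, $\nu$, $\mu$, the $b_j$ and all their derivatives.
Its elements have absolute value at most one.
Since $\p\varepsilon=-\varepsilon^2\mu$ and $\delta\varepsilon=-\varepsilon\nu$, the ideal $\varepsilon\mathcal A$ is stable under both derivations.
By~\eqref{eta}, $r\mu-\varepsilon^{r-2}\nu\in\varepsilon\mathcal A$, and then~\eqref{B} gives $\p b_j\in\varepsilon\mathcal A$.
Moreover, $\p\nu=\delta(\varepsilon\mu)\in\varepsilon\mathcal A$, and so $\p\mu\in\varepsilon\mathcal A$.
It follows that $\p(\varepsilon^n\mathcal A)\subset\varepsilon^{n+1}\mathcal A$ for all $n\geqslant0$.
Hence the series
\[
\eta^\circ=\sum_{n\geqslant0}\frac{(-x)^n}{n!}\,\p^n\eta
\]
converges in~$\hat K$, and its sum satisfies $\p\eta^\circ=0$ and $|\eta^\circ|=|\eta|>1$.

Write $\eta^\circ=\sum f_j\omega^j$, with leading term $f_q\omega^q$, $q\ne0$.
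If $\p\omega\in k\omega$, then $f_q\omega^q\in C$.
If $\p\omega\in k$, then $f_q\in C$ and $\p(qf_q\omega+f_{q-1})=0$.
In both cases $\omega\in k$, a contradiction.
\end{proof}

\begin{lemma}\label{LemPV}
If $k$ is admissible, then $k^{\rm h}/k$ has the descent property.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed.
Let $\ell$ be the minimal monic operator of a solution over~$k^{\rm h}$.
It is a Darboux operator, so $-\ell_t$ is the remainder of $\ell H$ modulo~$\ell$.
Thus the $\p$-field $F$ generated over~$k$ by its coefficients is $\delta$-stable.

\emph{Step 1. $F$ lies in a $\delta$-stable Picard--Vessiot extension of~$k$.}
Take any Picard--Vessiot extension $K'\supset F$.
The Lie algebra $\mathfrak g'$ of its Galois group consists of the $k$-derivations $K'\to\cU$ commuting with~$\p$. Such a derivation multiplies a fundamental matrix by a constant one and so preserves~$K'$.
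Each $\epsilon\in\mathfrak g'$ extends to a Picard--Vessiot extension containing $K'$ and $\delta K'$, and then $[\delta,\epsilon]|_{K'}\in\mathfrak g'$.
Let $K$ be the smallest $\mathfrak g'$-stable field containing~$F$.
It is a Picard--Vessiot extension of~$k$, since the Galois group of $K'$ is connected.
The field $\{f\in K\mid\delta f\in K\}$ contains~$F$ and is $\mathfrak g'$-stable, so it equals~$K$.

\emph{Step 2. Every Picard--Vessiot extension $K/k$ of admissible fields with connected group~$G$ has the descent property.}
We use induction on $\dim G$.
The connection $[\delta,\cdot\,]$ on $\mathfrak g=\Lie G$ respects the bracket.
Hence $\mathfrak g=C\otimes\mathfrak g_0$, where $\mathfrak g_0$ is the Lie algebra of the elements commuting with~$\delta$.
If the Lie algebra of a connected subgroup is spanned by elements of~$\mathfrak g_0$, then its fixed field is admissible.
This applies to the radical and to the commutator subgroup, so we may assume that $G$ is commutative or semisimple.

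Let $G$ be commutative.
The fixed field of its maximal torus is generated by the $f\in K$ with $\p f\in k$, and the set of such $f$ is $\delta$-stable.
So we may assume that $G$ is a vector group or a torus.
In a vector group, every line of $\mathfrak g_0$ defines a subgroup. This leaves $K=k(\omega)$ with $\epsilon\omega=1$ for some $\epsilon\in\mathfrak g_0$, and Lemma~\ref{LemOne} applies.
For a torus, $K=k(\omega_1,\dots,\omega_n)$ with $\p\omega_i/\omega_i\in k$.
Then $\p(\delta\omega_i/\omega_i)\in k$, whence $\delta\omega_i/\omega_i\in k$, and Lemma~\ref{LemOne} applies again.

Let $G$ be semisimple.
The algebra $\mathfrak g_0$ is spanned by the semisimple elements of its $\mathfrak{sl}_2$-triples.
Hence $G=\mathbb T_n\cdots\mathbb T_1$ for one-dimensional tori $\mathbb T_i$ generated by such elements, and Lemma~\ref{LemOne} applies to each $K/K^{\mathbb T_i}$.
Let $\ell_0\in K[\p]$ be a Darboux operator.
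Given a Darboux operator $\ell_{i-1}\in K[\p]$, take solutions of~\eqref{L} forming a basis of its kernel.
They are holonomic over $K^{\mathbb T_i}$, so $\ell_{i-1}$ has a $\mathbb T_i$-invariant left multiple $\ell_i$ that is a Darboux operator.
Then $\ell_n$ is a left multiple of $g\ell_0$ for every $g\in G$.
The least common left multiple of all $g\ell_0$ therefore exists, and it lies in~$k[\p]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCl}]
It remains to prove the descent property for $K=k([z])$, where $k$ is algebraically closed and $[z]$ is generic in an abelian variety $A$ defined over~$C_0$.
This field is $\delta$-stable.
By Lemma~\ref{LemNonsing}, the functions $\p^ju$ are global sections of a vector bundle on the projective variety~$A_k$.
Hence they span a finite-dimensional $k$-space.
\end{proof}

\section{Solutions involving theta functions}\label{SecTheta}

\begin{theorem}\label{ThMain}
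Let $k$ be admissible and let equation~\eqref{L} be nonexceptional.
Then a solution is of closed form over~$k$ if and only if it is annihilated by a Darboux operator with coefficients in~$k$.
For every exceptional equation this statement fails with $k=k_L$.
\end{theorem}

We examine one step of the tower~\eqref{tower}.
Until the proof of the theorem, $k=k^{\rm L}$ is admissible, $A$ is a simple abelian variety over~$C$ with dual~$\hat A$, $z\in k\otimes\Lie A$ and $[z]\notin A(k)$.

Let $A^\natural$ be the universal vector extension of~$A$, put $Z=A^\natural_k$, and let $\rho\colon Z\to A_k$ be the projection.
This is an affine bundle, so $Z$ and $A_k$ have the same Picard group and the same \'etale covers.
The sheaf $\rho_*\cO_Z$ is filtered by the degree along the fibres, with graded pieces $\cO_{A_k}\otimes\mathop{\rm Sym}^n\Lie\hat A$.
No proper subgroup of $A^\natural$ maps onto~$A$~\cite{Br}, and
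\begin{equation}\label{coh}
H^0(Z,\cO_Z)=k,\quad H^1(Z,\cO_Z)=0,\quad H^*(Z,\rho^*\cL)=0\ \text{ for nontrivial }\cL\in\mathop{\rm Pic}\nolimits^0A_k .
\end{equation}
The first two equalities are due to Coleman and Laumon~\cite{Col,La}. The third follows from the filtration, since $H^*(A_k,\cL)=0$.

An ample class gives coordinates in which $A=\mathbb C^g/(\Delta\mathbb Z^g+\tau\mathbb Z^g)$, with an integral diagonal matrix~$\Delta$.
The $\theta_\alpha$ with $\alpha\in\Delta^{-1}\mathbb Z^g/\mathbb Z^g$ form a basis of sections of a bundle in this class~\cite{BL}.
Then $A^\natural$ is the quotient of $\mathbb C^{2g}\ni(z,a)$ by the vectors $(\Delta m'+\tau m,2\pi\ii m)$, and the functions $a_j+\p_{z_j}\log\theta$ are rational coordinates along its fibres.
By~(K), the class $\gamma$ of $(z,0)$ is generic over~$k$. We identify $k(Z)$ with
\[
K=k(\gamma)=k([z])(\zeta_1,\dots,\zeta_g),\qquad\zeta_j=(\p_{z_j}\log\theta)(z;\tau).
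\]
Note that $K^{\rm L}=k([z])^{\rm L}$.
The heat equations for theta functions show that $K$ is $\delta$-stable and that $\delta$ raises the degree in $\zeta_1,\dots,\zeta_g$ by at most one. The derivation $\p$ does not raise it.

Any ample bundle $\cL$ on~$A_k$ is the translate of the theta bundle of its class by a point $[z_0]\in A(k)$.
Here $z_0\in k^g$, because $\p z_0\in k^g$.
Put $z'=z+z_0$, in coordinates adapted to~$\cL$.
As $k$ is closed under quadratures, the class of $(z',0)$ differs from~$\gamma$ by a point of $A^\natural(k)$.
The functions $(\p_z+a)^\beta\theta_\alpha$ form a basis of the sections over~$Z$ of the theta bundle, as their leading terms show.
Evaluating them at $(z',0)$, we get the following description.

\smallskip\noindent
(T) \emph{The module $N_\cL=K\theta(z';\tau)\subset\cU$ is nonsingular, $\cE(N_\cL)\simeq\rho^*\cL$, and the functions $(\p_z^\beta\theta_\alpha)(z';\tau)$ form a $k$-basis of the space of global sections of~$\cE(N_\cL)$.}
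\smallskip

By~\eqref{coh}, two actions of~$\p$ on a line bundle over~$Z$ differ by an element of~$k$.
Since $k=k^{\rm L}$, a one-dimensional nonsingular module is determined up to isomorphism by its bundle.

Let $\phi_\cL\colon A\to\hat A$ be the homomorphism associated with a line bundle~$\cL$; we use the same letter for its differential.
We regard $\tau_t$ as an element of $\Lie A\otimes\Lie A$. For ample~$\cL$, the tensor
\[
\varkappa_A=(1\otimes\phi_\cL)\frac{\tau_t}{4\pi\ii}\in\Lie A\otimes\Lie\hat A
\]
is the Kodaira--Spencer class of~$A$, up to a universal factor.
It does not depend on~$\cL$, and $\varkappa_A=(f\otimes\hat f^{-1})\varkappa_{A'}$ for any isogeny $f\colon A'\to A$.
A nonzero vector $U\in\Lie A$ is called a \emph{heat direction} of the simple variety~$A$ if $\varkappa_A=U\otimes\phi U$, where $\phi$ is a positive rational multiple of some $\phi_\cL$ with ample~$\cL$.
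Nonzero rational multiples of heat directions are heat directions.

\begin{lemma}\label{LemFlag}
Let $u\in K^{\rm L}$ be a solution of~\eqref{L}.
After $z$ is replaced by $z/n$ for a suitable $n\in\mathbb N$, the $\delta$-module $N=K[\p]u$ is nonsingular and has a series of $\delta$-submodules with one-dimensional factors.
\end{lemma}

\begin{proof}
By Theorem~\ref{ThCl}, $u$ is holonomic over~$K$, and Lemma~\ref{LemNonsing}(i) applies.
An element of a Picard--Vessiot extension of~$K$ lies in $K^{\rm L}$ if and only if it is fixed by the last term of the derived series of the identity component of the Galois group.
The conjugates of~$u$ span the kernel of its minimal operator, so the Galois group of~$N$ is virtually solvable.
The Galois group of~$N$ with respect to both derivations is a subgroup of this group.
The Lie--Kolchin theorem now gives the required series over~$\bar K$.
By Lemma~\ref{LemNonsing}(ii), it is defined on an \'etale cover of~$Z$, and each connected such cover is dominated by the multiplication by some~$n$.
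\end{proof}

\begin{lemma}\label{LemAnsatz}
Let $\cL$ be ample and let a nonzero global section $v$ of $\cE(N_\cL)$ solve~\eqref{L}.
Then $r=2$ and $\p z'$ is a heat direction.
Moreover, $v=\sum_jQ_j\vartheta_j$, where the $\vartheta_j\in K^{\rm L}$ are the images of series~\eqref{series} under one transformation~\eqref{point}, $Q_j\in k[\p]$ and $LQ_j=Q_jL_0$.
Here $L_0$ corresponds to the image of the heat equation under this transformation.
In particular, equation~\eqref{L} is exceptional.
\end{lemma}

\begin{proof}
By~(T), $v=\sum_\alpha(f_\alpha(\p_z)\theta_\alpha)(z';\tau)$ with unique polynomials $f_\alpha\in k[p_1,\dots,p_g]$.
The derivations $\p$ and $\delta$ act on $f_\alpha$ in this sum as they act on $f_\alpha$ in the product $f_\alpha e^\Phi$, where
\[
\Phi=p\cdot z'+\frac{p\cdot\tau p}{4\pi\ii}.
\]
Hence $L(f_\alpha e^\Phi)=0$ identically in~$p$.
Let $f^\circ$ be the highest homogeneous part of a nonzero~$f_\alpha$, and put $U=\p z'\ne0$.
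For $r\geqslant3$ the terms of highest degree in~$p$ would give $(p\cdot U)^rf^\circ=0$.
So $r=2$, and these terms give $\tau_t=4\pi\ii\,U\otimes U$.
Thus $U\in C^g$ is a heat direction, and $z'=xU+w$ with $w\in C^g$.
The terms of the next degree give
\[
(p\cdot\delta z')f^\circ=2(p\cdot U)\p f^\circ .
\]
Any power of $p\cdot U$ dividing $f^\circ$ also divides $\p f^\circ$, so $p\cdot U$ divides $p\cdot\delta z'$.
Therefore $U_t$ and $w_t$ are proportional to~$U$, that is,
\[
z'=XU_0+w_0,\qquad\tau=\tau_0+4\pi\ii\,T\,U_0\otimes U_0,
\]
where $U_0$, $w_0$ and $\tau_0$ have entries in~$C_0$, and $T$ and $X$ are as in~\eqref{point}.

Choose linear coordinates $(\lambda,p')$ over~$C_0$ with $\lambda=p\cdot U_0$, and write $f_\alpha=\sum_\beta f_{\alpha\beta}(\lambda)p'^\beta$.
Each function $f_{\alpha\beta}(\lambda)e^{\lambda X+\lambda^2T}$ solves~\eqref{L}. Put
\[
Q_{\alpha\beta}=f_{\alpha\beta}(\sigma^{-1}\p)\circ E^{-1},\qquad
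\vartheta_{\alpha\beta}=E\cdot\bigl(p'(\p_z)^\beta\theta_\alpha\bigr)(z';\tau).
\]
Then $v=\sum Q_{\alpha\beta}\vartheta_{\alpha\beta}$, and by~\eqref{theta} the function $E^{-1}\vartheta_{\alpha\beta}$ is a series~\eqref{series} in $(T,X)$.
The ordinary differential operator $LQ_{\alpha\beta}-Q_{\alpha\beta}L_0$ annihilates $Ee^{\lambda X+\lambda^2T}$ for all~$\lambda$, so it vanishes.
Finally, the leading coefficient of a nonzero $Q_{\alpha\beta}$ lies in~$C$ and can be absorbed into the factor~$\psi$ of~$E$. After this $L$ is a Darboux transform of~$L_0$.
\end{proof}

\begin{proposition}\label{PropStep}
If \eqref{L} has a solution $u\in k([z])^{\rm L}\setminus k$, then it is exceptional, and $[z]\in[xU]+A(k)$ for a heat direction~$U$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{LemFlag} and use induction on $\dim N$.
Let $N/N'$ be the top factor and let $\rho^*\cL$ be its bundle.
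The image $\bar u$ of~$u$ is a nonzero global section with $\delta\bar u=H\bar u$.
Its leading term along the fibres shows that $\cL$ is effective.
Since $A$ is simple, $\cL$ is trivial or ample.

If $\cL$ is trivial, then $\p\bar u=y\bar u$ with $y\in k$, and $\p-y$ is a Darboux operator.
The solution $(\p-y)u\in N'$ of the transformed equation does not lie in~$k$, because $k=k^{\rm L}$.
The induction hypothesis applies to it, and an equation with an exceptional Darboux transform is exceptional.

If $\cL$ is ample, we embed the $\delta$-module $N/N'$ into~$\cU$.
The image is isomorphic to $N_\cL$ as a module and so equals~$N_\cL$.
Lemma~\ref{LemAnsatz} applies to the image of~$\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
For a nonexceptional equation, Proposition~\ref{PropStep} brings a closed-form solution down the tower~\eqref{tower} to~$k^{\rm cl}$, and Theorem~\ref{ThCl} applies. The converse is~(O3).

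Let the equation be exceptional.
By Lemma~\ref{LemInt}(i), $\tilde LP=PL$ and $\tilde LQ=QL_0$ with nonzero $P,Q\in k_L[\p]$.
Take a transformation~\eqref{point} that gives~$L_0$, with $|T|<1$.
For $\tau_0\in\mathbb C$ with $\mathop{\rm Im}\tau_0>4\pi$, put $\vartheta=E\,\theta(X;\tau_0+4\pi\ii T)$.
If $Pu=Q\vartheta$, then $Lu\in\ker P$, and we can correct $u$ by an element of $\ker P$ so that $Lu=0$.
By variation of constants, $u$ is of closed form over~$k_L$.

If $u$ is holonomic over~$k_L$, then so is~$\vartheta$.
The point $[X]$ of the elliptic curve with modulus $\tau_0+4\pi\ii T$ is then algebraic over a Picard--Vessiot extension of~$\bar k_L$, and by~(K) it is defined over~$\bar k_L$.
But $[X]$ is transcendental over $C(x)$, since $dx$ is not holomorphic on any complete curve.
The values of $\tau_0$ that differ modulo~$\mathbb Q$ give nonisogenous curves, so by~(K) the corresponding points are algebraically independent over $C(x)$.
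As $k_L$ is countably generated over~$C$, the solution $u$ is holonomic over~$k_L$ for at most countably many~$\tau_0$.
\end{proof}

\section{Closed-form solutions of the heat equation}\label{SecHeat}

Now $L=\delta-\p^2$ and $k_L=C(x)$.
A \emph{theta solution} is the image of a series~\eqref{series} under a transformation~\eqref{point} preserving the heat equation.

\begin{theorem}\label{ThHeat}
A solution $u$ of the heat equation is of closed form over $C(x)$ if and only if
\begin{equation}\label{answer}
Pu=Q_1\vartheta_1+\dots+Q_n\vartheta_n
\end{equation}
for some $n\geqslant0$, theta solutions $\vartheta_j$ and operators $P,Q_j\in\cW$ with $P\ne0$.
The solution is classical if and only if one can take $n=0$.
\end{theorem}

\begin{note}
The case $n=0$ says that every classical solution is invariant under a linear generalized symmetry generated by Lie symmetries.
So no method of reduction yields a classical solution of the heat equation beyond those given by these symmetries.
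\end{note}

Let $\varkappa_A=U\otimes\phi U$ and $\varkappa_{A'}=U'\otimes\phi'U'$ for heat directions $U$ and~$U'$, and let $f\colon A'\to A$ be an isogeny.
Then $U\otimes\phi U=fU'\otimes\phi efU'$ for some $e\in\mathbb Q\otimes\mathop{\rm End}A$.
Taking $A'=A$, we see that the division algebra $\mathbb Q\otimes\mathop{\rm End}A$ preserves the line~$CU$.
We identify it, through its action on this line, with a number field $\mathbb E\subset C$.
For general~$A'$ we get
\begin{equation}\label{sqrt}
fU'=c'U,\qquad c'^2\in\mathbb E .
\end{equation}
A \emph{heat tower} is a tower~\eqref{tower} with $k_1=C(x)^{\rm cl}$ and $z_l=xU_l$, where each $U_l$ is a heat direction of~$A_l$ and $[xU_l]\notin A_l(k_l)$.

\begin{lemma}\label{LemRoots}
Let $k\subset k([xU])^{\rm L}$ be a step of a heat tower.
If $c^2\in\mathbb E$ and $[x(c-c^2)U]\in A(k)$, then $c\in\{0,1\}$.
\end{lemma}

\begin{proof}
For an algebraically closed field~$k'$, consider the $\mathbb E$-space $\Lambda(k')=\{Y\in\Lie A\mid[xY]\in A(k')\}$.
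It is zero for the algebraic closure of $C(x)$, again because $dx$ is not holomorphic.
By~(K), it can grow under a strongly normal extension, followed by algebraic closure, only if the Galois group has a quotient isogenous to~$A$.
Since $\varkappa_A\ne0$, the variety $A$ is not isogenous to one defined over~$C_0$.
So $\Lambda(k_1)=0$, and (O1) does not change~$\Lambda$.

If $Y\in\Lambda(k_{l+1})$, then $[xY]$ is thus algebraic over $k_l([xU_l])$.
Applying (K) to $A\times A_l$, we find $n\in\mathbb N$ and a homomorphism $f\colon A_l\to A$ with $nY-fU_l\in\Lambda(k_l)$.
By induction and~\eqref{sqrt}, $\Lambda(k)$ is spanned over~$\mathbb Q$ by nonzero vectors $c'U$ with $c'^2\in\mathbb E$.
None of these $c'$ lies in~$\mathbb E$, since $U\notin\Lambda(k)$.
The normalized trace to~$\mathbb E$ therefore vanishes on each~$c'$, and hence on $c-c^2$.
For $c\notin\mathbb E$ this would give $c^2=0$. So $c\in\mathbb E$ and $c=c^2$.
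\end{proof}

\begin{lemma}\label{LemHeatStep}
Let $k\subset k([xU])^{\rm L}$ be a step of a heat tower and let $u\in k([xU])^{\rm L}$ solve the heat equation.
Then $Pu-\sum_jQ_j\vartheta_j\in k$ for some theta solutions $\vartheta_j$ and $P,Q_j\in\cW$ with $P\ne0$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{SecTheta} with $z=xU$ and apply Lemma~\ref{LemFlag}, rescaling $U$ and~$\phi$ accordingly.

\emph{Step 1. The factors of~$N$.}
Consider a factor with bundle $\rho^*\cL$ and generator~$e$, and write $\p e=ye$ and $\delta e=he$.
For ample~$\cL$ and $Y\in\Lie A$, the part of degree one of $Y\cdot\p_z\log\theta$ is $\phi_\cL Y$; this fixes the normalization of $\Lie\hat A$ in the graded pieces of $\rho_*\cO_Z$.
An arbitrary $\cL$ is a quotient of two ample bundles, so by~(T) the factor is isomorphic to the module generated by a quotient of two theta functions.
The actions of~$\delta$ on these two modules differ by an element of~$C$.
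Differentiating this quotient, we see that $\deg y\leqslant1$ and $\deg h\leqslant2$, and that the parts of these degrees are
\begin{equation}\label{lead}
y_1=\phi_\cL U+\p\log b,\qquad h_2=(\phi_\cL\otimes1)\varkappa_A=(\phi_\cL U)(\phi U).
\end{equation}
Here $\p\log b$ is the logarithmic derivative of a point $b\in\hat A(k)$ that comes from the translations~$[z_0]$.
The forms $y_1$ and $h_2$ do not depend on the generator.

Let $\mathfrak o\subset K$ be the valuation ring of the elements of degree at most zero, and put $\zeta=\zeta_1$.
As $\deg y\leqslant1$ for all factors, $N$ has an $\mathfrak o$-lattice stable under $\zeta^{-1}\p$.
Hence $\mathcal N=\sum_{j\geqslant0}\mathfrak o\,\zeta^{-j}\p^ju$ is a lattice. The identity
\[
L(f\p^ju)=(Lf)\p^ju-2(\p f)\p^{j+1}u
\]
gives $L\mathcal N\subset\zeta\mathcal N$.
This inclusion passes to the induced lattice of each factor, where it means that $h_2=y_1^2$.
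Thus $y_1=c\,\phi U$ with $c^2=\phi^{-1}\phi_\cL\in\mathbb E$.
By~\eqref{lead}, $(c-c^2)\phi U=\p\log b$, and Lemma~\ref{LemRoots} gives $c\in\{0,1\}$.
So there are two types of factors:
\[
\text{type 0: }\ \cL\in\mathop{\rm Pic}\nolimits^0A_k,\ \ y_1=0;\qquad\quad
\text{type 1: }\ \phi_\cL=\phi,\ \ y_1=\phi U.
\]

\emph{Step 2. Extensions.}
Consider a nonsingular extension with one-dimensional submodule $N'$ and one-dimensional quotient~$N''$, and put $\mathcal M=\cE(N')\otimes\cE(N'')^{-1}$.
The class of the extension of bundles in $H^1(Z,\mathcal M)$ is annihilated by~$\p$.
If it vanishes, the remaining obstruction to splitting lies in $H^0(Z,\mathcal M)/\p H^0(Z,\mathcal M)$.
When both factors are of type~1, the extension splits by~\eqref{coh}, because first-order linear equations are solvable in~$k$.

Let $N'$ be of type~0 and $N''$ of type~1.
Then $\mathcal M=\rho^*\cL^{-1}$ with ample~$\cL$.
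Since $H^0(A_k,\cL^{-1})=0$, we have $H^0(Z,\mathcal M)=0$, and the graded space of $H^1(Z,\mathcal M)$ embeds into $\mathop{\rm Sym}(\Lie\hat A)\otimes H^1(A_k,\cL^{-1})$.
On this space $\p$ induces the multiplication by $-\phi U$, which is injective.
So this extension splits too.

Consequently, $N$ has a semisimple submodule $N_+$ with factors of type~1 such that the factors of $N/N_+$ are of type~0.
By~\eqref{stable}, $N_+$ and its isotypic components are $\delta$-stable.
Being submodules of~$\cU$, these components are of the form~$N_\cL$.

\emph{Step 3. A relation over~$k$.}
By~\eqref{coh}, the global sections of $\cE(N/N_+)$ form a finite-dimensional $k$-space.
Hence $P'u\in N_+$ for a Darboux operator $P'\in k[\p]$.
Each isotypic component of $P'u$ is a global section of some $\cE(N_\cL)$ and solves the transformed equation.
Lemma~\ref{LemAnsatz} gives $P'u=\sum_jQ'_j\vartheta_j$ with nonzero $Q'_j\in k[\p]$ and with $\vartheta_j\in K^{\rm L}$.
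Lemma~\ref{LemInt}(ii), applied to $P'^{-1}Q'_j$, shows that the corresponding potentials $V_0$ lie in~$C$.
After a change of the factors~$\psi$ in~\eqref{point}, the $\vartheta_j$ are theta solutions.

\emph{Step 4. A relation over~$\cW$.}
Let $k(\p)$ be the skew field of fractions of~$k[\p]$.
The kernel of the map $\cU\to k(\p)\otimes_{k[\p]}\cU$ consists of the functions holonomic over~$k$.
Keep only a maximal set of the $\vartheta_j$ whose images are independent over~$k(\p)$.
In the tensor product we have $u=\sum_jR_j\vartheta_j$ with $R_j\in k(\p)$, and applying $L$ gives $[L,R_j]=0$.
By Lemma~\ref{LemInt}(iii), $R_j=P^{-1}Q_j$ with $P,Q_j\in\cW$.
So $u'=Pu-\sum_jQ_j\vartheta_j$ is holonomic over~$k$ and lies in~$K^{\rm L}$.
The group $A^\natural$ has no nontrivial affine quotients, and hence the Galois group of $k[\p]u'$ does not change when $k$ is replaced by~$K$.
The criterion recalled in the proof of Lemma~\ref{LemFlag} gives $u'\in k^{\rm L}=k$.
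\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThHeat}]
A solution of~\eqref{answer} is of closed form by variation of constants, and it is classical if $n=0$.

Let $u$ be classical.
By Theorem~\ref{ThCl}, its annihilator in $C[x][\p]=C\otimes\cW$ is nonzero.
This annihilator is stable under $[L,\cdot\,]=\delta\otimes1$, so it contains a nonzero element of~$\cW$.

Let $u$ be any solution of closed form.
Denote by $k^*$ the closure under (O1) of the field generated over $C(x)^{\rm cl}$ by the points $[xU]$, for all heat directions of all simple abelian varieties.
By Lemma~\ref{LemTower}, $u$ lies in a tower with steps as in~\eqref{tower} that starts from~$k^*$.
By Proposition~\ref{PropStep}, none of these steps adds a solution, so $u\in k^*$.
Hence $u$ lies in the top of a heat tower.
We apply Lemma~\ref{LemHeatStep} to its steps from the top downwards, and the classical case at the bottom.
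Composing the resulting operators gives~\eqref{answer}.
\end{proof}

\section{Applications}

The first consequence is an analogue of Liouville's criterion for ordinary differential equations.
It shows that first-order reduction operators already decide whether a solution by quadratures exists.

\begin{corollary}\label{CorQuad}
Let $k$ be admissible.
A nonexceptional equation~\eqref{L} has a nonzero solution obtained from~$k$ by {\rm(O1)} and {\rm(O2)} if and only if it admits a reduction operator $\p_x+\eta(t,x)u\p_u$ with $\eta$ algebraic over~$k$.
If only {\rm(O1)} is allowed, this holds for every equation~\eqref{L}.
\end{corollary}

\begin{proof}
By Lemma~\ref{LemTower} and Proposition~\ref{PropStep}, such a solution $u$ lies in~$k^{\rm L}$.
As in the proof of Lemma~\ref{LemFlag}, $\bar k[\p]u$ has a one-dimensional quotient $\delta$-module.
The image of~$u$ in it is annihilated by a Darboux operator $\p-\eta$ with $\eta\in\bar k$.
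Conversely, the kernel of such an operator is spanned by a solution of~\eqref{L}.
\end{proof}

\begin{example}
Consider $u_t=u_{xx}+V(t,x)u$, where $V$ is a polynomial in~$x$ of degree $d\geqslant3$ with arbitrary time-dependent coefficients.
By Lemma~\ref{LemInt}(ii), this equation is not exceptional.
So all its closed-form solutions come from Darboux operators rational in~$x$.
For a given order and given degrees in~$x$, the determining equations of such operators are ordinary differential equations in~$t$.

If $d$ is odd, no nonzero solution is obtained by (O1) and (O2).
Indeed, Lemma~\ref{LemNonsing} for the affine line over~$C$ shows that the function $\eta$ constructed in Corollary~\ref{CorQuad} is rational in~$x$.
It satisfies $\eta_t=(\eta_x+\eta^2+V)_x$.
If $n$ is its degree at infinity, then $\max(2n,d)-1\leqslant n$, which is impossible for $d\geqslant3$.
\end{example}

\begin{example}
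The reduction operators $\p_x+\eta(t,x)u\p_u$ of the heat equation are described by the Burgers equation $\eta_t=\eta_{xx}+2\eta\eta_x$.
The substitution $\eta=u_x/u$ and its inverse preserve closed form.
Hence the closed-form solutions of the Burgers equation are exactly the functions $u_x/u$, where $u\ne0$ is a solution of the heat equation satisfying~\eqref{answer}.
\end{example}

\section{Discussion}

The ``no-go'' theorems of~\cite{FSSP,P,KP} concern reduction operators with arbitrary analytic coefficients.
Theorem~\ref{ThMain} shows that the search for closed-form solutions needs far fewer operators: linear ones with coefficients in~$k_L$ suffice.
Only the heat equation and its transforms escape this rule, and for the heat equation Theorem~\ref{ThHeat} identifies what must be added.
The abelian varieties that occur there are not assumed to be Jacobians. They are singled out by the condition $\tau_t=4\pi\ii\,U\otimes U$.

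Three questions are left open.
First, we have not removed the last requirement in Definition~\ref{DefCF}.
It excludes, for instance, an Airy function of an elliptic function with time-dependent periods, and it is what provides the one-dimensional factors in Lemma~\ref{LemFlag}.
Second, our proofs give no bound on the least order of a Darboux operator over~$k_L$, so they do not yield a decision procedure like Kovacic's algorithm.
Third, one may ask whether~\eqref{answer} describes all solutions of the heat equation whose derivatives generate a field of finite transcendence degree.
A positive answer would classify the compatible algebraic differential constraints of this equation.

\end{document}
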